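\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of global existence for the heat and moisture
transport system in fibrous porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Sun and Wang that a degenerate
parabolic system for heat and vapor in a textile layer has a global weak
solution. The system is approximated by ordinary differential equations,
obtained by upwinding in space. The temperature is bounded by one modified
energy inequality and the maximum principle, and a single passage to the limit
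gives the solution. The argument also allows a larger class of saturation
pressures and initial densities.
\end{abstract}

\section{Introduction}

Water vapor in a layer of fibrous insulation is driven by its own pressure. It
carries heat as it moves, and it releases or takes up latent heat as it changes
phase. Models of this process and their simulation can be found in
\cite{FLL,YHFS}. With Darcy's law for the velocity, the ideal gas law for the
pressure and the Hertz--Knudsen law for the phase change, the balances of mass
and energy take the dimensionless form \cite{LSW}
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\rho_t-\big(\rho(\rho\theta)_x\big)_x=-\Gamma,\\
&\big((\rho+\sigma)\theta\big)_t
-\big(\rho\theta(\rho\theta)_x+\kappa(\rho)\theta_x\big)_x=\lambda\Gamma
\end{aligned}
\right.
\end{equation}
for $0<x<1$ and $t>0$. The unknowns are the vapor density $\rho$ and the
temperature $\theta$, and
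\[
\Gamma=\rho\sqrt\theta-p_s(\theta),\qquad
\kappa(\rho)=\kappa_1+\kappa_2\rho^2 .
\]
The layer exchanges vapor and heat with its surroundings according to
\begin{equation}\label{bc}
\begin{aligned}
\rho(\rho\theta)_x&=\alpha^0(\rho-\bar\rho^0),&\quad
\kappa(\rho)\theta_x&=\beta^0(\theta-\bar\theta^0)&&\text{at }x=0,\\
\rho(\rho\theta)_x&=\alpha^1(\bar\rho^1-\rho),&
\kappa(\rho)\theta_x&=\beta^1(\bar\theta^1-\theta)&&\text{at }x=1,
\end{aligned}
\end{equation}
and it starts from the state
\begin{equation}\label{ic}
\rho(\cdot,0)=\rho_0,\qquad \theta(\cdot,0)=\theta_0 .
\end{equation}
The numbers $\sigma,\lambda,\kappa_1,\kappa_2$ and
$\alpha^b,\beta^b,\bar\rho^b,\bar\theta^b$ $(b=0,1)$ are arbitrary positive
constants. Of the saturation function $p_s:(0,\infty)\to[0,\infty)$ we require
only that it be continuous and that
\begin{equation}\label{sat}
\limsup_{\theta\to0}\frac{p_s(\theta)}{\theta}<\infty,\qquad
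\lim_{\theta\to\infty}\frac{p_s(\theta)}{\theta}=\infty .
\end{equation}

Global weak solutions of \eqref{sys}--\eqref{ic} were first obtained by Li, Sun
and Wang \cite{LSW}. They regularize the system by an artificial viscosity, a
cut-off and mollifiers at two scales, and solve the regularized problem by
parabolic $L^2$ theory and the Leray--Schauder theorem. They bound the
temperature by estimating $\int(\rho+\sigma)\theta^{l+1}dx$, first for a large
fixed $l$ and then as $l\to\infty$, and they remove the regularization in two
successive limits. Li and Sun went on to treat air--vapor mixtures \cite{LS10}
and three-dimensional media \cite{LS12a,LS12b}. Related systems for concrete
and other porous materials have been solved by mollification and the
Leray--Schauder theorem \cite{BS}, and by discretization in time \cite{BK}; the
latter paper also bounds the temperature through powers that tend to infinity.
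Error estimates for finite difference schemes for textile models are proved in
\cite{SS,LS13}, and \cite{LS13} also studies classical solutions.

The purpose of this paper is to prove the theorem of \cite{LSW} by more
elementary means. There are two simplifications. First, we discretize in space
only and leave the nonlinearities as they are. The approximate problem is then
a system of ordinary differential equations, so no parabolic theory or fixed
point argument is needed, and only one limit has to be taken. Second, we replace
the family of $L^{l+1}$ estimates by one linear Gronwall inequality, for the
functional
\[
\int_0^1(\rho+\sigma)\Big(2(\lambda+\theta)-\sqrt{\lambda(\lambda+\theta)}\Big)dx .
\]
Without the square root this is essentially the physical energy, whose balance
contains no interior dissipation to offset the heat brought in by vapor at the
boundary. The square root supplies such a dissipation, and its exponent is
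small enough that the condensation term is still bounded by the energy. The
resulting inequality controls $\int_0^T\max_x\theta\,dt$, and a look at the
hottest cell then bounds $\theta$.

Several ideas are taken from earlier work. From \cite{LSW} we keep the principle
that the convective heat flux should be $\theta$ times the mass flux also in the
approximation, the reduction of the bound on $\theta$ to a bound on
$\int_0^T\max_x\sqrt\theta\,dt$, and the $\rho\ln\rho$ estimate with its
consequence $\rho\in L^4$. The convexity inequalities for upwind fluxes are
standard in finite volume theory; see \cite{EGH} and, for a heat-conducting
gas, \cite{FLMS}. Drawing a weighted gradient bound from a convex function of
linear growth is a device familiar from equations with $L^1$ data \cite{BG}
and from compressible fluid dynamics \cite{Fei}. Every estimate we use for the
system is proved below. Apart from standard inequalities, the only results we
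quote are Peano's theorem with continuation and the Aubin--Lions--Simon lemma.

\section{The main result}

Fix any $T>0$ and write
\[
\Omega=(0,1),\qquad Q_T=\Omega\times(0,T),\qquad V=L^2(0,T;H^1(\Omega)).
\]
We use the notion of solution of \cite{LSW}, with a slightly larger class of
test functions.

\begin{definition}[Weak solution]\label{def}
A pair of nonnegative functions $\rho,\theta\in V$ is a weak solution of
\eqref{sys}--\eqref{ic} if, for every $\phi\in C^1(\overline{Q_T})$ with
$\phi(\cdot,T)=0$,
\begin{align}
&\iint_{Q_T}\big(-\rho\phi_t+\rho(\rho\theta)_x\phi_x+\Gamma\phi\big)\,dx\,dt
+\sum_{b=0,1}\int_0^T\alpha^b(\rho-\bar\rho^b)\phi\Big|_{x=b}dt\nonumber\\
&\qquad=\int_\Omega\rho_0\,\phi(x,0)\,dx\label{weak1}
\end{align}
and
\begin{align}
&\iint_{Q_T}\Big(-(\rho+\sigma)\theta\phi_t
+\big(\rho\theta(\rho\theta)_x+\kappa(\rho)\theta_x\big)\phi_x
-\lambda\Gamma\phi\Big)\,dx\,dt\nonumber\\
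&\quad+\sum_{b=0,1}\int_0^T\big(\alpha^b(\rho-\bar\rho^b)\theta
+\beta^b(\theta-\bar\theta^b)\big)\phi\Big|_{x=b}dt
=\int_\Omega(\rho_0+\sigma)\theta_0\,\phi(x,0)\,dx.\label{weak2}
\end{align}
\end{definition}

\begin{theorem}\label{main}
Let $p_s\ge0$ be continuous and satisfy \eqref{sat}. Suppose that $\rho_0\ge0$,
$\rho_0\ln\rho_0\in L^1(\Omega)$, $\theta_0\in L^\infty(\Omega)$ and
$\theta_0\ge\underline\theta$ for a constant $\underline\theta>0$. Then
\eqref{sys}--\eqref{ic} has a weak solution with
\begin{gather*}
\rho\ln\rho\in L^\infty(0,T;L^1(\Omega)),\qquad \rho\in L^4(Q_T),\qquad
\rho_x\in L^2(Q_T),\\
\theta,\ \theta^{-1}\in L^\infty(Q_T),\qquad (1+\rho)\theta_x\in L^2(Q_T).
\end{gather*}
\end{theorem}

This contains the main theorem of \cite{LSW}, which has the same conclusion
under stronger hypotheses. There $\rho_0\in L^{1+\gamma}(\Omega)$ for some
$\gamma>0$, and $p_s$ is smooth and increasing, with $p_s(\theta)/\theta\to0$
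at zero and $p_s(\theta)/\theta^{1+\eta}\to\infty$ at infinity for some
$\eta>0$.

From now on $C$ stands for positive constants that may depend on $T$, $p_s$,
the initial data and the constants in \eqref{sys}--\eqref{bc}, but never on the
mesh size $h$.

\section{Construction of semi-discrete solutions}

Let $N\ge2$ and $h=1/N$. For $1\le i\le N$, the cell $\Omega_i=((i-1)h,ih)$ has
center $x_i$ and carries two unknowns, $\rho_i(t)$ and $\theta_i(t)$. Its
pressure, energy and condensation rate are
\[
P_i=\rho_i\theta_i,\qquad e_i=(\rho_i+\sigma)\theta_i,\qquad
\Gamma_i=\rho_i\sqrt{\theta_i}-p_s(\theta_i).
\]
We write $Df_i=(f_{i+1}-f_i)/h$ and $a^\pm=\max\{\pm a,0\}$. The sum $\sum$
runs over the cells $1\le i\le N$, and $\sum'$ runs over the interior faces
$1\le i\le N-1$.

At an interior face, let $i^*$ be the adjacent cell of higher pressure: $i^*=i+1$
if $DP_i\ge0$, and $i^*=i$ otherwise. We approximate $\rho(\rho\theta)_x$ and
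$\kappa(\rho)\theta_x$ by
\begin{equation}\label{flux}
J_i=\rho_{i^*}DP_i=\rho_{i+1}(DP_i)^+-\rho_i(DP_i)^-,\qquad
q_i=\kappa(\rho_i)D\theta_i .
\end{equation}
At the two boundary faces we put $0^*=1$, $N^*=N$ and, following \eqref{bc},
\begin{equation}\label{bflux}
\begin{aligned}
J_0&=\alpha^0(\rho_1-\bar\rho^0),&\qquad q_0&=\beta^0(\theta_1-\bar\theta^0),\\
J_N&=\alpha^1(\bar\rho^1-\rho_N),& q_N&=\beta^1(\bar\theta^1-\theta_N).
\end{aligned}
\end{equation}
With $K_i=\theta_{i^*}J_i+q_i$ for $0\le i\le N$, the approximate problem is
\begin{gather}
h\dot\rho_i=J_i-J_{i-1}-h\Gamma_i,\label{mass}\\
h\dot e_i=K_i-K_{i-1}+\lambda h\Gamma_i,\label{energy}\\
\rho_i(0)=h+\frac1h\int_{\Omega_i}\rho_0\,dx,\qquad
\theta_i(0)=\frac1h\int_{\Omega_i}\theta_0\,dx,\label{data}
\end{gather}
for $1\le i\le N$. Subtracting $\theta_i$ times \eqref{mass} from
\eqref{energy} shows that \eqref{energy} may be replaced by
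\begin{equation}\label{temp}
h(\rho_i+\sigma)\dot\theta_i
=J_i^+(\theta_{i+1}-\theta_i)+J_{i-1}^-(\theta_{i-1}-\theta_i)
+q_i-q_{i-1}+h(\lambda+\theta_i)\Gamma_i ,
\end{equation}
where the first term on the right is absent for $i=N$ and the second is absent
for $i=1$.

Compactness of the approximations will come from the following lemma
\cite[Corollary 4]{Sim}.

\begin{lemma}[Aubin--Lions--Simon]\label{ALS}
Let $X\subset Y\subset Z$ be continuously embedded Banach spaces, the first
embedding being compact. A bounded subset of $L^2(0,T;X)$ whose time
derivatives are bounded in $L^1(0,T;Z)$ is relatively compact in $L^2(0,T;Y)$.
\end{lemma}

\subsection{Existence of semi-discrete solutions}

Equations \eqref{mass} and \eqref{temp} express $(\dot\rho_i,\dot\theta_i)$ as
continuous functions of the unknowns on the open set $(0,\infty)^{2N}$, which
contains the initial value. By Peano's theorem and the continuation theorem
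\cite[Chapter II, Theorems 2.1 and 3.1]{Har}, there is a $C^1$ solution with
values in this set on a maximal interval $[0,t_h)$. If $t_h<\infty$, the
solution does not remain in any compact subset of $(0,\infty)^{2N}$.

\begin{theorem}\label{approx}
Under the hypotheses of Theorem \ref{main}, we have $t_h>T$. There are positive
constants $\underline\theta_T$, $\overline\theta_T$ and $C$, independent of $h$,
such that on $[0,T]$
\begin{equation}\label{bounds}
\underline\theta_T\le\theta_i\le\overline\theta_T,\qquad h\sum\rho_i\le C,\qquad
\int_0^Th\sump\kappa(\rho_i)|D\theta_i|^2\,dt\le C .
\end{equation}
\end{theorem}

We prove this in the next two subsections, working on $[0,\tau)$ with
$\tau=\min\{t_h,T\}$. The constants do not depend on $\tau$.

\subsection{Uniform estimates}

We begin with the modified energy. For $\theta>0$ put $u=\lambda+\theta$ and
$H(\theta)=2u-\sqrt{\lambda u}$. Then
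\begin{equation}\label{H}
u\le H\le2u,\qquad 0<H'\le2,\qquad H''=\frac{\sqrt\lambda}{4}\,u^{-3/2},\qquad
uH'-H=\frac{\sqrt\lambda}{2}\sqrt u .
\end{equation}
Denote the values of $u,H,H'$ at $\theta_i$ by $u_i,H_i,H_i'$, let
$w_i=u_i^{3/2}+u_{i+1}^{3/2}$, and define
\begin{gather*}
E=h\sum(\rho_i+\sigma)H_i,\qquad
S=h\sump\frac{\kappa(\rho_i)|D\theta_i|^2}{w_i}+h\sum\sqrt{u_i}\,p_s(\theta_i),\\
M=\lambda+\max\{\theta_1,\dots,\theta_N,\bar\theta^0,\bar\theta^1\}.
\end{gather*}
Multiply \eqref{mass} by $H_i$ and \eqref{temp} by $H_i'$, add, and sum over
$i$. Collecting the terms that belong to each face, we find
\begin{align*}
\dot E={}&\sump J_i^+\big[H_i+H_i'(\theta_{i+1}-\theta_i)-H_{i+1}\big]
+\sump J_i^-\big[H_{i+1}+H_{i+1}'(\theta_i-\theta_{i+1})-H_i\big]\\
&-\sump q_i(H_{i+1}'-H_i')+h\sum(u_iH_i'-H_i)\Gamma_i\\
&+J_NH_N-J_0H_1+q_NH_N'-q_0H_1' .
\end{align*}
The first line is nonpositive because $H$ is convex. In the second line,
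\eqref{H} and the mean value theorem give
\[
q_i(H_{i+1}'-H_i')\ge\frac{\sqrt\lambda}{4}\,
\frac{h\,\kappa(\rho_i)|D\theta_i|^2}{w_i},\qquad
(u_iH_i'-H_i)\Gamma_i\le\frac{\sqrt\lambda}{2}
\big(\rho_iH_i-\sqrt{u_i}\,p_s(\theta_i)\big),
\]
where we used $\sqrt{u_i\theta_i}\le u_i\le H_i$. By \eqref{bflux} and
\eqref{H}, the third line is at most $AM$, with
$A=2(\alpha^0\bar\rho^0+\alpha^1\bar\rho^1+\beta^0+\beta^1)$. Therefore
\begin{equation}\label{Edot}
\dot E+\frac{\sqrt\lambda}{4}\,S\le\frac{\sqrt\lambda}{2}\,E+AM .
\end{equation}

Next we absorb $M$ into $S$. For any $\eps>0$,
\[
|D\theta_i|\le\eps\,\frac{\kappa_1|D\theta_i|^2}{w_i}+\frac{w_i}{4\eps\kappa_1},
\qquad
\frac{u^{3/2}}{2\eps\kappa_1}\le\eps\sqrt u\,p_s(\theta)+C_\eps
\quad(\theta>0).
\]
The first inequality is Young's, and the second holds because
$p_s(\theta)/u\to\infty$ as $\theta\to\infty$. Since
$\sum'w_i\le2\sum u_i^{3/2}$, they yield $h\sum'|D\theta_i|\le\eps S+C_\eps$.
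The largest $u_i$ is at most the mean of the $u_i$ plus their total variation,
so, after enlarging $C_\eps$,
\begin{equation}\label{M}
M\le\bar\theta^0+\bar\theta^1+h\sum u_i+h\sump|D\theta_i|
\le\frac E\sigma+\eps S+C_\eps .
\end{equation}
With $\eps=\sqrt\lambda/(8A)$, inequality \eqref{Edot} becomes
$\dot E+\frac{\sqrt\lambda}{8}S\le C(1+E)$. Also $E(0)\le C$, because
$\rho_0\in L^1(\Omega)$ and $\theta_0\in L^\infty(\Omega)$. Gronwall's
inequality, followed by \eqref{M}, gives
\begin{equation}\label{ESM}
\sup_{[0,\tau)}E+\int_0^\tau S\,dt+\int_0^\tau M\,dt\le C .
\end{equation}

We now bound $M$ pointwise. The maximum of finitely many $C^1$ functions is
locally Lipschitz, and at almost every time its derivative equals that of any
function attaining it. If the maximum in $M$ is attained by $\bar\theta^0$ or
$\bar\theta^1$, this derivative is zero. If it is attained by $\theta_i$, then
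each of the first four terms on the right of \eqref{temp} is nonpositive, also
for $i=1$ and $i=N$, and so
$(\rho_i+\sigma)\dot\theta_i\le M\rho_i\sqrt{\theta_i}$. Thus
$\dot M\le M^{3/2}$ almost everywhere, and by \eqref{ESM}
\begin{equation}\label{upper}
M(t)\le M(0)\exp\Big(\int_0^\tau\sqrt M\,ds\Big)\le C .
\end{equation}
In particular $w_i\le C$. Since $H_i\ge\lambda$, the estimates \eqref{ESM} and
\eqref{upper} contain all three upper bounds in \eqref{bounds}, on the interval
$[0,\tau)$.

\subsection{Positivity of the semi-discrete solutions}

Apply the same reasoning to
$m=\min\{\theta_1,\dots,\theta_N,\bar\theta^0,\bar\theta^1\}$. If $m=\theta_i$,
the first four terms on the right of \eqref{temp} are nonnegative. By
\eqref{sat}, the ratio $p_s(\theta)/\theta$ is bounded on $(0,\bar\theta^0]$.
Hence, almost everywhere,
\[
\dot m\ge-\sigma^{-1}(\lambda+m)\,p_s(m)\ge-Cm ,
\]
and consequently
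$\theta_i\ge\underline\theta_T:=
\min\{\underline\theta,\bar\theta^0,\bar\theta^1\}\exp(-CT)$.

For the density, a lower bound depending on $h$ is enough. We know that
$\rho_i\le C/h$ and $\theta_i\le C$, so $|DP_i|\le Ch^{-2}$. By \eqref{flux}
and \eqref{bflux}, both $J_i$ and $-J_{i-1}$ are then at least
$-Ch^{-2}\rho_i$, and $-\Gamma_i\ge-C\rho_i$. Equation \eqref{mass} gives
$\dot\rho_i\ge-Ch^{-3}\rho_i$, whence $\rho_i\ge h\exp(-Ch^{-3}T)$.

The solution therefore stays in a compact subset of $(0,\infty)^{2N}$ on
$[0,\tau)$. This excludes $t_h\le T$ and proves Theorem \ref{approx}.
\hfill$\square$

\section{Global existence}

To prove Theorem \ref{main} we estimate the density gradient, extract a
convergent subsequence, and let $h\to0$. Summation by parts in \eqref{mass} and
\eqref{energy} shows that, for any numbers $\phi_1,\dots,\phi_N$,
\begin{align}
h\sum\dot\rho_i\phi_i+h\sump J_iD\phi_i+h\sum\Gamma_i\phi_i
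+J_0\phi_1-J_N\phi_N&=0,\label{d1}\\
h\sum\dot e_i\phi_i+h\sump K_iD\phi_i-\lambda h\sum\Gamma_i\phi_i
+K_0\phi_1-K_N\phi_N&=0.\label{d2}
\end{align}

\medskip\noindent{\it The density gradient.}
Let $\Phi(r)=r\ln r-r+1\ge0$. The choice $\phi_i=\ln\rho_i$ in \eqref{d1} gives
\[
\frac{d}{dt}\,h\sum\Phi(\rho_i)+h\sump J_iD(\ln\rho)_i
=\alpha^0(\bar\rho^0-\rho_1)\ln\rho_1+\alpha^1(\bar\rho^1-\rho_N)\ln\rho_N
-h\sum\Gamma_i\ln\rho_i .
\]
The functions $(\bar\rho^b-r)\ln r$ are bounded above on $(0,\infty)$, and
$-\Gamma_i\ln\rho_i\le\sqrt{\theta_i}+p_s(\theta_i)\rho_i$. By \eqref{bounds},
the right side is thus at most $C$. On the left we use the concavity of the
logarithm and the discrete product rule,
\begin{equation}\label{product}
\rho_iD(\ln\rho)_i\le D\rho_i\le\rho_{i+1}D(\ln\rho)_i,\qquad
DP_i=\theta_{i+1}D\rho_i+\rho_iD\theta_i .
\end{equation}
Together with \eqref{flux}, they imply
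\[
J_iD(\ln\rho)_i\ge DP_i\,D\rho_i
\ge\frac{\underline\theta_T}{2}|D\rho_i|^2
-\frac{1}{2\underline\theta_T}\,\rho_i^2|D\theta_i|^2 .
\]
The last term is controlled by \eqref{bounds}, as
$\kappa_2\rho_i^2\le\kappa(\rho_i)$. By Jensen's inequality,
$h\sum\Phi(\rho_i(0))\le\int_\Omega\Phi(\rho_0+h)\,dx\le C$. Integrating in
time, and then using the product rule once more for $DP_i$, we obtain
\begin{equation}\label{entropy}
\sup_{[0,T]}h\sum\Phi(\rho_i)
+\int_0^Th\sump\big(|D\rho_i|^2+|DP_i|^2\big)\,dt\le C .
\end{equation}

\medskip\noindent{\it Compactness.}
Given cell values $f_i$, let $f^h=\sum f_i\Lambda_i$ be the continuous function
that equals $f_i$ at $x_i$, is affine between neighboring centers, and is
constant on $[0,x_1]$ and on $[x_N,1]$. Each basis function $\Lambda_i$ is
nonnegative, has integral $h$, and vanishes for $|x-x_i|\ge h$. We have
$\int_\Omega f^h\,dx=h\sum f_i$ and
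$\|f^h_x\|_{L^2(\Omega)}^2=h\sum'|Df_i|^2$. By \eqref{bounds}, \eqref{entropy}
and Poincar\'e's inequality,
\begin{equation}\label{V}
\rho^h,\ \theta^h,\ P^h\ \text{ and }\ e^h=P^h+\sigma\theta^h
\quad\text{are bounded in }V\subset L^2(0,T;C(\overline\Omega)).
\end{equation}

For $\phi\in C^1(\overline\Omega)$ take
$\phi_i=h^{-1}\int_\Omega\Lambda_i\phi\,dx$. Then $|\phi_i|\le\|\phi\|_\infty$
and $|D\phi_i|\le3\|\phi_x\|_\infty$, and the first terms of \eqref{d1} and
\eqref{d2} are $\int_\Omega\rho^h_t\phi\,dx$ and $\int_\Omega e^h_t\phi\,dx$.
The $\Gamma_i$ and the boundary fluxes are at most $C(1+\|\rho^h\|_\infty)$ in
absolute value, while at interior faces
\[
|J_i|+|K_i|\le C\big(1+\|\rho^h\|_\infty^2+|DP_i|^2
+\kappa(\rho_i)|D\theta_i|^2\big).
\]
It follows from \eqref{bounds} and \eqref{V} that $\rho^h_t$ and $e^h_t$ are
bounded in $L^1(0,T;Z)$, where $Z$ is the dual of $C^1(\overline\Omega)$. We
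apply Lemma \ref{ALS} with $X=H^1(\Omega)$ and $Y=C(\overline\Omega)$. Along a
subsequence,
\[
\rho^h\to\rho\ge0\quad\text{and}\quad e^h\to e\qquad
\text{in }L^2(0,T;C(\overline\Omega)).
\]

Define $\theta=e/(\rho+\sigma)$ and $P=\rho\theta=e-\sigma\theta$. For each of
$f=\rho,e,\theta,P$ we claim that
\begin{equation}\label{strong}
\delta_f^h(t):=\max_i\ \max_{x\in\overline\Omega,\ |x-x_i|\le h}
|f_i(t)-f(x,t)|\longrightarrow0\qquad\text{in }L^2(0,T).
\end{equation}
For $\rho$ and $e$ this holds because
$\delta^h_f\le\|f^h-f\|_\infty+\sqrt h\,\|f^h_x\|_{L^2(\Omega)}$. For $\theta$
and $P$ it then follows from the bound on $\theta_i$ and the identities
\[
(\rho+\sigma)(\theta_i-\theta)=(e_i-e)-\theta_i(\rho_i-\rho),\qquad
P_i=e_i-\sigma\theta_i .
\]
Since $\|f^h-f\|_\infty\le\delta^h_f$, we conclude from \eqref{V} that all four
limits lie in $V$ and that
\begin{equation}\label{weakgrad}
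f^h_x\rightharpoonup f_x\qquad\text{weakly in }L^2(Q_T).
\end{equation}

Along a further subsequence, $\delta^h_f(t)\to0$ for almost every $t$. For such
$t$, the bounds \eqref{bounds} and \eqref{entropy} pass to the limit:
\[
\underline\theta_T\le\theta\le\overline\theta_T,\qquad
\int_\Omega\big(\rho+\Phi(\rho)\big)\,dx\le C .
\]
Hence $\theta,\theta^{-1}\in L^\infty(Q_T)$ and
$\rho\ln\rho\in L^\infty(0,T;L^1(\Omega))$. The Gagliardo--Nirenberg inequality
$\|\rho\|_{L^4(\Omega)}^4\le C\|\rho\|_{L^1(\Omega)}^2\|\rho\|_{H^1(\Omega)}^2$
shows that $\rho\in L^4(Q_T)$.

\medskip\noindent{\it Passage to the limit.}
Given values $g_i$ at the interior faces, let $[g_i]$ denote the step function
equal to $g_i$ on $(x_i,x_{i+1})$ and to zero outside $(x_1,x_N)$. In
particular $[Df_i]=f^h_x$. By \eqref{strong}, and because
$\Omega\setminus(x_1,x_N)$ has measure $h$,
\[
[\rho_i]\to\rho,\qquad[\rho_{i^*}]\to\rho,\qquad[P_{i^*}]\to P
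\qquad\text{strongly in }L^2(Q_T).
\]
The product of a strongly and a weakly convergent sequence in $L^2$ converges
weakly in $L^1$. By \eqref{weakgrad}, therefore,
$[\rho_i]\theta^h_x\rightharpoonup\rho\theta_x$ in $L^1(Q_T)$. This sequence is
bounded in $L^2(Q_T)$ by \eqref{bounds}, so it converges weakly in $L^2(Q_T)$
as well, and $(1+\rho)\theta_x\in L^2(Q_T)$. The same principle now gives,
weakly in $L^1(Q_T)$,
\begin{equation}\label{fluxlimit}
\begin{aligned}
{}[J_i]&=[\rho_{i^*}]P^h_x\ \rightharpoonup\ \rho(\rho\theta)_x,\\
{}[K_i]&=[P_{i^*}]P^h_x+\kappa_1\theta^h_x
+\kappa_2[\rho_i]\big([\rho_i]\theta^h_x\big)
\ \rightharpoonup\ \rho\theta(\rho\theta)_x+\kappa(\rho)\theta_x .
\end{aligned}
\end{equation}

Let $\phi$ be a test function as in Definition \ref{def}. Put
$\phi_i=\phi(x_i,t)$ in \eqref{d1} and \eqref{d2}, and integrate by parts in
time. The result is
\begin{align*}
\iint_{Q_T}[J_i]\phi_x\,dx\,dt
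+\int_0^T\Big(h\sum(\Gamma_i\phi_i-\rho_i\dot\phi_i)
+J_0\phi_1-J_N\phi_N\Big)dt&=h\sum\rho_i(0)\phi_i(0),\\
\iint_{Q_T}[K_i]\phi_x\,dx\,dt
+\int_0^T\Big(-h\sum(\lambda\Gamma_i\phi_i+e_i\dot\phi_i)
+K_0\phi_1-K_N\phi_N\Big)dt&=h\sum e_i(0)\phi_i(0).
\end{align*}
The flux integrals converge by \eqref{fluxlimit}. The step functions with
values $\rho_i$, $e_i$ and $\Gamma_i$ on $\Omega_i$ converge to $\rho$,
$(\rho+\sigma)\theta$ and $\Gamma$ in $L^1(Q_T)$ by \eqref{strong}. For
$\Gamma_i$ we also use dominated convergence, since $\sqrt\theta$ and
$p_s(\theta)$ are continuous on $[\underline\theta_T,\overline\theta_T]$. The
boundary fluxes are affine functions of $(\rho_1,\theta_1,P_1)$ or of
$(\rho_N,\theta_N,P_N)$, and by \eqref{strong} these triples converge in
$L^2(0,T)$ to the values of $(\rho,\theta,\rho\theta)$ at $x=0$ and $x=1$.
Finally, the cell averages of $\rho_0$ and $\theta_0$ converge in
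$L^1(\Omega)$, and those of $\theta_0$ are uniformly bounded. The right sides
therefore tend to those of \eqref{weak1} and \eqref{weak2}.

In the limit the two identities become \eqref{weak1} and \eqref{weak2}, and
Theorem \ref{main} is proved.\hfill$\square$

\end{document}
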